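\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bbm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\tilde}{\widetilde}

\title[Landau--Siegel zeros and solvable factors]{Landau--Siegel zeros of Rankin--Selberg $L$-functions with a solvable factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

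\begin{abstract}
Let $\pi$ be any cuspidal automorphic representation of $\GL_n$, and let $\pi'$ be one of $\GL_{n'}$ attached to a Weil group representation with solvable image. We prove that $L(s,\pi\times\pi')$ has a standard zero-free region, with no Landau--Siegel zero unless $n/n'$ is an integer at least $4$. In the remaining case, which we do not settle, we prove a Siegel--Tatuzawa bound in which $\pi$ and $\pi'$ both vary.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

For a number field $F$, write $\fF_n(F)$ for the set of cuspidal automorphic representations $\pi$ of $\GL_n(\mathbb{A}_F)$ with unitary central character, and put $\fF(F)=\bigcup_n\fF_n(F)$. We denote the degree of $\pi$ by $\deg\pi=n$, its contragredient by $\tilde\pi$, and its analytic conductor by $\fC_\pi$ (see \eqref{eqn:AC}). The trivial character is $\mathbbm{1}$. Let $t_\pi$ be the real number for which the central character of $\pi\otimes|\cdot|^{-it_\pi}$ is trivial on the diagonally embedded positive reals.

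Let $(\pi,\pi')\in\fF_n(F)\times\fF_{n'}(F)$. The Rankin--Selberg $L$-function $L(s,\pi\times\pi')$ has no zeros with $\re(s)\geq1$ \cite{Shahidi}. Since one may twist $\pi$ by $|\cdot|^{it}$, questions about wider zero-free regions are questions about real zeros. A zero in the interval
\begin{equation}
\label{eqn:standard}
\sigma\geq 1-\frac{c}{\log(\fC_\pi\fC_{\pi'})}
\end{equation}
is called an \emph{exceptional} or \emph{Landau--Siegel} zero. Each assertion about such zeros is understood to hold for some effectively computable $c=c(n,n')>0$, independent of $F$. Taking $\pi'=\mathbbm{1}$ gives the same notion for $L(s,\pi)$.

It is conjectured that exceptional zeros do not exist. Hoffstein and Ramakrishnan \cite{HR} deduced this for standard $L$-functions of degree at least $2$ from the automorphy of tensor products. The unconditional results most relevant here are the following; see \cite[Proposition 1.1]{TZ} for the first two in this form.

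\begin{proposition}
\label{prop:list}
Let $(\pi,\pi')\in\fF_n(F)\times\fF_{n'}(F)$.
\begin{enumerate}[leftmargin=*]
\item \cite{Banks,HR,Watt} The function $L(s,\pi)$ has no exceptional zero when $\pi\neq\tilde\pi$ or $n\in\{2,3\}$.
\item \cite{RW} When $n=n'=2$, each exceptional zero of $L(s,\pi\times\pi')$ is a zero of the $L$-function of a Hecke character of order at most $2$.
\item \cite{Liu,OpenAI} The $L$-function of a finite order Hecke character of any number field has no zero with $\re(s)>7/8$.
\item \cite[Theorem 1.7]{TZ} The function $L(s,\pi\times\pi')$ has no exceptional zero when twisting by some Hecke character fixes exactly one of $\pi$ and $\pi'$.
\item \cite[Theorem 1.2]{Thorner} For fixed $\pi'$ and $\varepsilon>0$, there is an ineffective $c=c(n,F,\pi',\varepsilon)>0$ such that $L(\sigma,\pi\times\pi')\neq0$ for $\sigma\geq1-c\,\fC_\pi^{-\varepsilon}$.
\end{enumerate}
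\end{proposition}

Thorner and Zhao \cite{TZ} also ruled out exceptional zeros in several families of degree between $8$ and $18$. In unbounded degree, the other known instances of \eqref{eqn:standard} rest on self-duality hypotheses \cite{Humphries,Watt}. For a general pair with both members varying, Brumley's zero-free interval \cite{Brumley} has length a fixed negative power of $\fC_\pi\fC_{\pi'}$.

We treat a family in which $\pi$ is unrestricted and both degrees are arbitrary. Call $\pi'\in\fF_{n'}(F)$ \emph{of solvable type} if it corresponds, at every place, to a continuous unitary representation of the Weil group $W_F$ with solvable image. Examples include Hecke characters, the forms attached to two-dimensional dihedral, tetrahedral and octahedral representations, and those attached to irreducible nilpotent Artin representations \cite{AC}. Call $K/F$ a \emph{cyclic tower} if it is reached by a finite chain of cyclic extensions of prime degree. Every solvable Galois extension, including $F/F$, is a cyclic tower.

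\begin{theorem}
\label{thm:main}
Let $n,n'\geq1$.
\begin{enumerate}[leftmargin=*]
\item Let $\pi\in\fF_n(F)$, and let $\pi'\in\fF_{n'}(F)$ be of solvable type. Then $L(s,\pi\times\pi')$ has no exceptional zero if
\begin{enumerate}
\item $n'\nmid n$, or
\item $n\leq 3n'$, or
\item $t_\pi+t_{\pi'}\neq0$.
\end{enumerate}
Otherwise, every exceptional zero is a zero of the standard $L$-function of a self-dual element of $\fF_{n/n'}(K)$, where $K/F$ is a solvable Galois extension of degree $O_{n'}(1)$.
\item Let $0<\varepsilon\leq1$. There are an effectively computable $c=c(n,n',\varepsilon)>0$ and a real number $\beta_0=\beta_0(F,n,n',\varepsilon)<1$ with the following property. If $E/F$ is a cyclic tower, $\pi\in\fF_n(E)$, and $\pi'\in\fF_{n'}(E)$ is of solvable type, then
\[
L(\sigma,\pi\times\pi')\neq0,\qquad \sigma\geq1-c\,(\fC_\pi\fC_{\pi'})^{-\varepsilon},\quad \sigma\neq\beta_0.
\]
\end{enumerate}
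\end{theorem}

\begin{remark}
\label{rem:main}
\begin{enumerate}[leftmargin=*]
\item Suppose that $t_\pi=t_{\pi'}=0$. By Part (1c), every zero $\sigma+it$ of $L(s,\pi\times\pi')$ with $\sigma\geq1-c/\log(\fC_\pi\fC_{\pi'}(|t|+3)^{[F:\Q]})$ is real. No self-duality is assumed.
\item Parts (1a) and (1b) need no self-twist. For example, if $\pi'$ is attached to a tetrahedral or octahedral representation, then they apply to every $\pi$ of odd degree and every $\pi$ of degree at most $6$.
\item In Part (2), unlike Proposition~\ref{prop:list}(5), both representations vary. The condition $\sigma\neq\beta_0$ can be dropped by shrinking $c$, which then depends on $F$ and is ineffective.
\item These results fall short of the general conjecture. We do not eliminate exceptional zeros when $n/n'$ is an integer at least $4$ and $t_\pi+t_{\pi'}=0$. For $n'=1$, that case is the open problem of self-dual standard $L$-functions on $\GL_n$ with $n\geq4$.
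\end{enumerate}
\end{remark}

Theorem~\ref{thm:main} follows from two results in which neither factor need be of solvable type. Write $\pi_K$ for the base change of $\pi$ along a cyclic tower $K/F$, and $D_K$ for the absolute discriminant of $K$. The first result extends Proposition~\ref{prop:list}(4). It says that a zero close to $1$ forces $\pi$ and $\pi'$ to break up in the same proportions.

\begin{theorem}
\label{thm:tower}
There is an absolute and effectively computable $c_1>0$ with the following property. Let $K/F$ be a cyclic tower and $(\pi,\pi')\in\fF_n(F)\times\fF_{n'}(F)$. Suppose that $L(\beta,\pi\times\pi')=0$, where
\[
\beta\geq1-\frac{c_1}{\cL_K},\qquad \cL_K=(n+n')\big([K:F]\log(\fC_\pi\fC_{\pi'})+(n+n')\log D_K\big).
\]
Then for every cuspidal constituent $\tau'$ of $\pi'_K$, there is a cuspidal constituent $\tau$ of $\pi_K$ such that
\[
L(\beta,\tau\times\tau')=0,\qquad \frac{\deg\tau}{\deg\tau'}=\frac{n}{n'},\qquad \deg\tau+\deg\tau'\geq5.
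\]
\end{theorem}

The second is a form of Proposition~\ref{prop:list}(5) in which a single real number is the only possible exception, across all degrees and all cyclic towers.

\begin{theorem}
\label{thm:uniform}
There is an absolute and effectively computable $c_2>0$ with the following property. Let $\pi_0\in\fF_{n_0}(F)$ remain cuspidal in every cyclic tower over $F$; for example, let $\pi_0=\mathbbm{1}$. For each $0<\varepsilon\leq1$, there is $\beta_0<1$ such that for every cyclic tower $K/F$, every $n\geq1$, and every $\pi\in\fF_n(K)$,
\[
L(\sigma,\pi\times\pi_{0,K})\neq0,\qquad \sigma\geq1-\frac{c_2\varepsilon^2}{n_0\log\fC_{\pi_0}}\fC_\pi^{-\varepsilon n},\quad\sigma\neq\beta_0.
\]
\end{theorem}

\subsection*{An application}

We obtain a lower bound of Siegel's strength at the edge of the critical strip, with both factors varying.

\begin{corollary}
\label{cor:value}
Let $\pi\in\fF_n(F)$, let $\pi'\in\fF_{n'}(F)$ be of solvable type, and suppose that $L(s,\pi\times\pi')$ is entire. For every $\varepsilon>0$, we have the ineffective bound
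\[
|L(1,\pi\times\pi')|\gg_{F,n,n',\varepsilon}(\fC_\pi\fC_{\pi'})^{-\varepsilon}.
\]
\end{corollary}

\subsection*{Organization}

Sections~\ref{sec:analytic} and~\ref{sec:BC} collect facts about $L$-functions and base change. Section~\ref{sec:strategy} states the repulsion estimate behind our results and relates it to earlier work, and Section~\ref{sec:repulsion} proves it. Theorems~\ref{thm:tower} and~\ref{thm:uniform} are proved in Section~\ref{sec:aux}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Corollary~\ref{cor:value} in Section~\ref{sec:value}.

\section{Analytic properties of $L$-functions}
\label{sec:analytic}

Implied constants are absolute unless we say otherwise. The constituents of an isobaric representation are always taken to be unitary.

\subsection{Rankin--Selberg $L$-functions}

We use the standard theory \cite{JPSS,MW,Shahidi}; see \cite[Section 2]{TZ} for a summary. At an archimedean place $v$, let $\Gamma_v(s)$ be $\pi^{-s/2}\Gamma(s/2)$ if $v$ is real and $2(2\pi)^{-s}\Gamma(s)$ if $v$ is complex. At a finite place, let $q_v$ be the size of the residue field.

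Let $\Pi$ and $\Pi'$ be isobaric representations over $F$ of degrees $n$ and $n'$. The Euler product $L(s)=L(s,\Pi\times\Pi')$, taken over the finite places, is the product of the $L$-functions of the pairs of cuspidal constituents. Its gamma factor is
\[
L_\infty(s)=\prod_{v\mid\infty}\prod_{j=1}^{nn'}\Gamma_v(s+\mu_j(v)),\qquad \re(\mu_j(v))>-1.
\]
With $N_{\Pi\times\Pi'}$ the norm of the conductor, we set
\begin{equation}
\label{eqn:AC}
\fC_{\Pi\times\Pi'}=D_F^{nn'}N_{\Pi\times\Pi'}\prod_{v\mid\infty}\prod_{j=1}^{nn'}(|\mu_j(v)|+3)^{[F_v:\R]},\qquad \fC_\Pi=\fC_{\Pi\times\mathbbm{1}}.
\end{equation}
These are multiplicative in isobaric sums. We have
\begin{equation}
\label{eqn:BH}
\fC_{\Pi\times\Pi'}\leq\fC_\Pi^{n'}\fC_{\Pi'}^{n},\qquad \log\fC_\Pi\geq n\log D_F+n[F:\Q].
\end{equation}
The first bound comes from \cite{BH} and \cite[Lemma A.1]{Watt}, and the second from the definition.

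For cuspidal $\pi$ and $\pi'$, the function $L(s,\pi\times\pi')$ is entire unless $\pi'\otimes|\cdot|^{iu}=\tilde\pi$ for some $u\in\R$. In that case its only pole is a simple one at $1+iu$. Every zero has real part less than $1$. Thus, in a product of Rankin--Selberg $L$-functions, no zero cancels against a pole. Also, $L(s,\tilde\pi\times\tilde\pi')=\overline{L(\overline{s},\pi\times\pi')}$.

Let $\mathcal{P}_L$ be the multiset of poles of $L(s)$. The function
\[
\Lambda(s)=(D_F^{nn'}N_{\Pi\times\Pi'})^{s/2}L(s)L_\infty(s)\prod_{p\in\mathcal{P}_L}(s-p)(s-p+1)
\]
is entire of order $1$, and $\Lambda(s)=W\overline{\Lambda(1-\overline{s})}$ with $|W|=1$. For $\re(s)>1$, write
\[
-\frac{L'}{L}(s,\Pi\times\Pi')=\sum_{v\nmid\infty}\sum_{m\geq1}\frac{a_{\Pi\times\Pi'}(v^m)\log q_v}{q_v^{ms}}.
\]

\begin{lemma}
\label{lem:CS}
We have $a_{\Pi\times\tilde\Pi}(v^m)\geq0$ and $|a_{\Pi\times\Pi'}(v^m)|^2\leq a_{\Pi\times\tilde\Pi}(v^m)\,a_{\Pi'\times\tilde\Pi'}(v^m)$.
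\end{lemma}

\begin{proof}
The first assertion is in \cite{HR}. Apply it to the isobaric sum of $x$ copies of $\Pi$ and $y$ copies of $\tilde\Pi'\otimes|\cdot|^{it}$. This gives
\[
x^2a_{\Pi\times\tilde\Pi}(v^m)+y^2a_{\Pi'\times\tilde\Pi'}(v^m)+2xy\,\re\big(q_v^{imt}a_{\Pi\times\Pi'}(v^m)\big)\geq0.
\]
Choose $t$ so that the real part equals $-|a_{\Pi\times\Pi'}(v^m)|$. The second assertion follows because $x/y$ can be any positive rational number.
\end{proof}

\subsection{Sums over zeros}

Let $\mathcal{Z}_L$ be the multiset formed by the zeros of $\Lambda(s)$ and the points $-\mu_j(v)$. All of them have real part less than $1$, so for $\sigma>1$ the sum
\[
R_L(\sigma)=\sum_{\rho\in\mathcal{Z}_L}\re\frac{1}{\sigma-\rho}
\]
has positive terms.

\begin{lemma}
\label{lem:zeros}
Let $L(s)=L(s,\Pi\times\Pi')$, $\fC=\fC_{\Pi\times\Pi'}$, and $0<\eta\leq1$. Then
\begin{equation}
\label{eqn:explicit}
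\re\frac{L'}{L}(1+\eta)=R_L(1+\eta)-\sum_{p\in\mathcal{P}_L}\re\frac{1}{1+\eta-p}+O(\log\fC).
\end{equation}
If $\Pi'=\tilde\Pi$ and $\Pi$ has $r$ cuspidal constituents, then
\begin{align}
\label{eqn:positive}
-\frac{L'}{L}(1+\eta)+R_L(1+\eta)&\leq\frac{r^2}{\eta}+O(\log\fC),\\
\label{eqn:count}
\sum_{L(\rho)=0}\frac{\eta^2}{|1+\eta-\rho|^2}&\leq r^2+O(\eta\log\fC).
\end{align}
The last sum counts all zeros with multiplicity, including the trivial ones.
\end{lemma}

\begin{proof}
By Hadamard factorization and the functional equation, $\re(\Lambda'/\Lambda)(s)$ is the sum of $\re\frac{1}{s-\rho}$ over the zeros of $\Lambda$ \cite[Theorem 5.6]{IK}. For $\re(z)>0$, we have $(\Gamma_v'/\Gamma_v)(z)=-1/z+O(\log(|z|+3))$. The number of poles and the number of gamma factors are each at most $\log\fC$. These facts give \eqref{eqn:explicit}. When $\Pi'=\tilde\Pi$, there are at most $r^2$ poles, and \eqref{eqn:positive} follows.

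The zeros of $L(s)$ are among the elements of $\mathcal{Z}_L$ and the points $-\mu_j(v)-k$ with $k\geq1$. For $\rho\in\mathcal{Z}_L$,
\[
\frac{\eta^2}{|1+\eta-\rho|^2}\leq\eta\,\re\frac{1}{1+\eta-\rho},
\]
so these points contribute at most $\eta R_L(1+\eta)$. Since $|1+\eta+\mu_j(v)+k|\geq k$, the others contribute $O(\eta^2\log\fC)$. Now \eqref{eqn:count} follows from \eqref{eqn:positive} and Lemma~\ref{lem:CS}.
\end{proof}

\subsection{Power sums}

Both parts of the next lemma are classical. See \cite[pp.~94, 173]{Montgomery}, or \cite[Propositions 2.1 and 2.2]{Thorner}; the first goes back to \cite{LMO}.

\begin{lemma}
\label{lem:power}
\begin{enumerate}[leftmargin=*]
\item Let $(w_i)$ be a summable complex sequence with $|w_1|=\max_i|w_i|>0$. There is an integer $1\leq j\leq24\sum_i|w_i|/|w_1|$ such that $\re\sum_iw_i^j\geq|w_1|^j/8$.
\item Let $z_1,\ldots,z_k\in\CC$, and let $J\geq k$ be an integer. There is an integer $\ell\in[J,2J]$ such that $|z_1^\ell+\cdots+z_k^\ell|\geq(|z_1|/50)^\ell$.
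\end{enumerate}
\end{lemma}

\section{Base change}
\label{sec:BC}

\subsection{Cyclic towers}

Let $K/F$ be a cyclic tower and $\pi\in\fF(F)$. By \cite[Chapter 3, Theorems 4.2 and 5.1]{AC} and \cite[Lemma VII.2.6]{HarrisTaylor}, there is an isobaric representation $\pi_K$ whose local parameters are, at every place, the restrictions of those of $\pi$. The same references give the following description of a single step.

\begin{lemma}
\label{lem:AC}
Let $K/F$ be cyclic of prime degree $p$, cut out by $\psi\in\fF_1(F)$. If $\pi\neq\pi\otimes\psi$, then $\pi_K$ is cuspidal. If $\pi=\pi\otimes\psi$, then $\pi_K$ is the isobaric sum of the $p$ conjugates under $\mathrm{Gal}(K/F)$ of a cuspidal representation.
\end{lemma}

\begin{lemma}
\label{lem:BC}
Let $K/F$ be a cyclic tower and $\pi,\pi'\in\fF(F)$.
\begin{enumerate}[leftmargin=*]
\item If $L(\beta,\pi\times\pi')=0$, then $L(\beta,\tau\times\tau')=0$ for some cuspidal constituents $\tau$ of $\pi_K$ and $\tau'$ of $\pi'_K$.
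\item Every cuspidal constituent $\tau$ of $\pi_K$ satisfies $t_\tau=t_\pi$ and
\[
\log\fC_\tau\leq(\deg\pi)\log D_K+2[K:F]\log\fC_\pi.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In the setting of Lemma~\ref{lem:AC}, inductivity of local factors gives
\[
L(s,\pi_K\times\pi'_K)=\prod_{j=0}^{p-1}L(s,\pi\times(\pi'\otimes\psi^j)).
\]
Part (1) follows by induction along the tower. In the same setting, the central characters of the constituents of $\pi_K$ agree on the positive reals, and their product is the central character of $\pi$ composed with the norm. Hence $t_\tau=t_\pi$, again by induction.

Restriction to a local extension of ramification index $e$ multiplies the Artin conductor exponent by at most $e$. So the conductor of $\pi_K$ has norm at most $N_{\pi\times\mathbbm{1}}^{[K:F]}$. At an archimedean place, the parameters $\mu$ change only when a real place becomes complex, and then each moves by at most $1$. As $|\mu|+4\leq(|\mu|+3)^2$, we obtain $\fC_\tau\leq\fC_{\pi_K}\leq D_K^{\deg\pi}\fC_\pi^{2[K:F]}$.
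\end{proof}

\subsection{Representations of solvable type}

\begin{lemma}
\label{lem:solvable}
If $\pi'\in\fF_{n'}(F)$ is of solvable type, then there is a solvable Galois extension $K/F$ such that $\pi'_K$ is an isobaric sum of Hecke characters and
\[
[K:F]\ll_{n'}1,\qquad\log D_K\ll_{n'}\log\fC_{\pi'}.
\]
\end{lemma}

\begin{proof}
Let $\varrho$ be the representation of $W_F$ attached to $\pi'$, and let $G$ be the closure of its image. Then $G$ is a compact solvable subgroup of $\GL_{n'}(\CC)$. By Mal'cev's theorem \cite[Theorem 3.6]{Wehrfritz}, it has a triangularizable subgroup whose index is effectively bounded in terms of $n'$. Taking the closure and then the normal core, we get an open normal triangularizable subgroup $A$ of index $O_{n'}(1)$. Being compact, $A$ is diagonalizable.

The group $\varrho^{-1}(A)$ equals $W_K$ for a solvable Galois extension $K/F$ of degree $[G:A]$, and $\varrho|_{W_K}$ is a sum of characters. By strong multiplicity one, $\pi'_K$ is the isobaric sum of the corresponding Hecke characters. Finally, $K/F$ is unramified at each finite place where $\pi'$ is unramified. Hensel's bound for the different \cite[Section 1]{Serre} therefore gives
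\[
\log D_K\ll_{n'}\log D_F+\log N_{\pi'\times\mathbbm{1}}+[F:\Q]\ll\log\fC_{\pi'}.\qedhere
\]
\end{proof}

\section{Proof strategy for Theorem~\ref{thm:main}}
\label{sec:strategy}

Our analytic input is a repulsion estimate for real zeros of two Rankin--Selberg $L$-functions that share a factor.

\begin{proposition}
\label{prop:repulsion}
There is an absolute and effectively computable $c_3\geq1$ with the following property. Let $K$ be a number field, let $\tau,\tau_1,\tau'\in\fF(K)$, and let
\[
\cL\geq(\deg\tau+\deg\tau_1+\deg\tau')\log(\fC_\tau\fC_{\tau_1}\fC_{\tau'}).
\]
Suppose that $0<\beta_1\leq\beta<1$, that $(\tau,\beta)\neq(\tau_1,\beta_1)$, and that
\[
L(\beta,\tau\times\tau')=L(\beta_1,\tau_1\times\tau')=0.
\]
Then
\begin{equation}
\label{eqn:repulsion}
(1-\beta)\cL\geq\exp\big(-c_3-c_3(1-\beta_1)\cL\big).
\end{equation}
In particular, if $\beta=\beta_1$, then $(1-\beta)\cL\geq e^{-2c_3}$.
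\end{proposition}

\subsection{Earlier work}

The case $\beta=\beta_1$ is a statement of Landau--Page type; compare \cite{HR,HarcosThorner}. The argument for Proposition~\ref{prop:list}(4) in \cite{TZ} amounts to taking $\tau_1$ to be a twist of $\tau$.

The idea behind the case $\beta_1<\beta$ is due to Thorner \cite{Thorner}. The zero $\beta$ makes the coefficients of $\tau'\boxplus\tilde\tau$ small on average. By the Cauchy--Schwarz inequality, they then cannot correlate with those of $\tau_1$ as strongly as the zero $\beta_1$ requires. The use of both parts of Lemma~\ref{lem:power} for this purpose is also his.

Following an exceptional zero through a tower of fields goes back to Stark \cite{Stark}. The deduction of Theorem~\ref{thm:uniform} is modeled on Tatuzawa's refinement of Siegel's theorem, which Harcos and Thorner \cite{HarcosThorner} extended to character twists of a fixed Rankin--Selberg $L$-function.

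\subsection{Our approach}

We need constants that depend on neither the field nor the degrees. To get them, we run Thorner's argument entirely with high derivatives at one point. This avoids sums over primes in intervals, contour integration, and any prior zero-free region.

The rest is base change. By the case $\beta=\beta_1$, two representations linked by an exceptional zero have the same self-twists. At each step of a cyclic tower, they therefore stay cuspidal together or split together, and the zero passes to their constituents. This gives Theorem~\ref{thm:tower}. For Theorem~\ref{thm:uniform}, we move two zeros from different towers to the compositum and apply the case $\beta_1<\beta$. Lemma~\ref{lem:solvable} supplies the tower for Theorem~\ref{thm:main}.

\section{Proof of Proposition~\ref{prop:repulsion}}
\label{sec:repulsion}

If $\beta=\beta_1$, then $\tau\neq\tau_1$. In this case we exchange the two if necessary, so that $\tau_1\neq\tilde\tau'$. Let $\Pi=\tau'$ if $\tau'=\tilde\tau$, and let $\Pi=\tau'\boxplus\tilde\tau$ otherwise. Put
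\[
L_1(s)=L(s,\Pi\times\tilde\Pi),\qquad L_2(s)=L(s,\Pi\times\tau_1),\qquad L_3(s)=L(s,\tau_1\times\tilde\tau_1),
\]
and
\[
\eta=\max\{1-\beta_1,\cL^{-1}\}\leq1,\qquad N=\eta\cL\geq1,\qquad\lambda=\frac{1-\beta}{\eta}.
\]
Since $(1-\beta)\cL\geq\lambda$ and $N\leq1+(1-\beta_1)\cL$, it suffices to prove that $\lambda\geq e^{-O(N)}$.

\subsection{Pairing poles with zeros}

Let $\nu\in\fF(K)$, and suppose that $L(s,\Pi\times\nu)$ has a pole at $1+iu$. Then $\nu\otimes|\cdot|^{iu}$ is $\tau$ or $\tilde\tau'$. The pole is simple because the constituents of $\Pi$ are distinct. Moreover, $L(s+iu,\Pi\times\nu)$ has $L(s,\tau'\times\tau)$ or $L(s,\tilde\tau\times\tilde\tau')$ as a factor, and both vanish at $\beta$. Thus $L(s,\Pi\times\nu)$ has a zero at $\beta+iu$, which we \emph{pair} with the pole.

We apply this with $\nu=\tau_1$, and with $\nu$ each constituent of $\tilde\Pi$. It pairs each of the at most two poles of $L_2$, and each of the at most four poles of $L_1$, with a zero of the same function. Here poles and zeros are counted with multiplicity.

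The zero $\beta_1$ of $L_2$ is unpaired. This is clear if $\beta_1<\beta$. If $\beta_1=\beta$, then $\tau_1\notin\{\tau,\tilde\tau'\}$, so $L_2$ has no pole at $1$ and none of its paired zeros is real.

\subsection{High derivatives}

For $\re(\rho)\leq1$, let $z_\rho=\eta/(1+\eta-\rho)$, so that $|z_\rho|\leq1$. Each $L_i$ is a factor of $L(s,\Sigma\times\tilde\Sigma)$, where $\Sigma=\Pi\boxplus\tilde\tau_1$. By \eqref{eqn:BH}, $\log\fC_{\Sigma\times\tilde\Sigma}\leq2\cL$. Hence \eqref{eqn:count} provides an absolute $B\geq1$ such that
\begin{equation}
\label{eqn:squares}
\sum_{L_i(\rho)=0}|z_\rho|^2\leq BN,\qquad i=1,2,3.
\end{equation}

Let $a_i(v^m)\log q_v$ denote the Dirichlet coefficients of $-L_i'/L_i$. For $\ell\geq2$, define
\[
S_i(\ell)=\frac{\eta^\ell}{(\ell-1)!}\sum_{v\nmid\infty}\sum_{m\geq1}\frac{a_i(v^m)(\log q_v)(m\log q_v)^{\ell-1}}{q_v^{m(1+\eta)}}.
\]
Lemma~\ref{lem:CS} and the Cauchy--Schwarz inequality show that
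\begin{equation}
\label{eqn:CS}
S_1(\ell)\geq0,\qquad S_3(\ell)\geq0,\qquad|S_2(\ell)|^2\leq S_1(\ell)S_3(\ell).
\end{equation}
The function $L_i(s)\prod_{p\in\mathcal{P}_{L_i}}(s-p)$ is entire of order $1$. Differentiating the logarithm of its Hadamard product $\ell$ times at $1+\eta$ gives
\[
S_i(\ell)=\sum_{p\in\mathcal{P}_{L_i}}z_p^\ell-\sum_{L_i(\rho)=0}z_\rho^\ell.
\]

The derivative of $\rho\mapsto z_\rho^\ell$ is at most $\ell/\eta$ in modulus on $\re(\rho)\leq1$. So a pole and its paired zero together contribute at most $\ell\lambda$ in modulus. If $U_i(\ell)$ is the sum of $z_\rho^\ell$ over the unpaired zeros of $L_i$, then
\begin{equation}
\label{eqn:U}
|S_1(\ell)+U_1(\ell)|\leq4\ell\lambda,\qquad|S_2(\ell)+U_2(\ell)|\leq2\ell\lambda,\qquad S_3(\ell)\leq1+BN.
\end{equation}
Set $\theta=10^{-6}$ and $J=\lceil BN\theta^{-2}\rceil$, so that $J\ll N$. There are two cases.

\subsection{Some unpaired zero of $L_1$ has $|z_\rho|\geq\theta$}

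Apply Lemma~\ref{lem:power}(1) to the numbers $z_\rho^2$, where $\rho$ runs over the unpaired zeros of $L_1$. By \eqref{eqn:squares}, there is $1\leq j\leq24J$ with $\re\,U_1(2j)\geq\theta^{2j}/8$. On the other hand, $S_1(2j)\geq0$, so \eqref{eqn:U} gives $\re\,U_1(2j)\leq8j\lambda$. Therefore
\[
\lambda\geq\frac{\theta^{2j}}{64j}\geq e^{-O(N)}.
\]

\subsection{Every unpaired zero of $L_1$ has $|z_\rho|<\theta$}

By \eqref{eqn:squares}, at most $J$ unpaired zeros of $L_2$ have $|z_\rho|\geq\theta$. One of them is $\beta_1$, since $z_{\beta_1}\geq1/2$. By Lemma~\ref{lem:power}(2), there is $\ell\in[J,2J]$ for which their contribution to $U_2(\ell)$ has modulus at least $100^{-\ell}$.

For $i=1,2$, the zeros with $|z_\rho|<\theta$ contribute at most $BN\theta^{\ell-2}\leq\ell\theta^\ell$ in modulus to $U_i(\ell)$. Suppose that $\lambda\leq\theta^\ell$. Then \eqref{eqn:U} yields
\[
|S_2(\ell)|\geq100^{-\ell}-3\ell\theta^\ell,\qquad S_1(\ell)\leq5\ell\theta^\ell,\qquad S_3(\ell)\leq2\ell.
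\]
By \eqref{eqn:CS},
\[
100^{-\ell}\leq3\ell\theta^\ell+\sqrt{10}\,\ell\theta^{\ell/2}\leq7\ell\cdot1000^{-\ell},
\]
which is false. Hence $\lambda>\theta^{\ell}\geq\theta^{2J}\geq e^{-O(N)}$.

This proves \eqref{eqn:repulsion}. If $\beta=\beta_1$, then either $(1-\beta)\cL>1$, or \eqref{eqn:repulsion} gives $(1-\beta)\cL\geq e^{-2c_3}$. \qed

\section{Proofs of Theorems~\ref{thm:tower} and~\ref{thm:uniform}}
\label{sec:aux}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
Let $F=K_0\subset\cdots\subset K_r=K$, with each step cyclic of prime degree. Choose $\nu'_i\in\fF(K_i)$ so that $\nu'_0=\pi'$, $\nu'_r=\tau'$, and $\nu'_{i+1}$ is a constituent of $(\nu'_i)_{K_{i+1}}$. We will construct cuspidal constituents $\nu_i$ of $\pi_{K_i}$ with
\begin{equation}
\label{eqn:induction}
L(\beta,\nu_i\times\nu'_i)=0,\qquad\frac{\deg\nu_i}{\deg\nu'_i}=\frac{n}{n'}.
\end{equation}
Take $\nu_0=\pi$. Suppose that $\nu_i$ has been found, and let $\psi\in\fF_1(K_i)$ cut out $K_{i+1}$.

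The conductor--discriminant formula gives $\fC_\psi\leq4^{[K:\Q]}D_K$. Together with \eqref{eqn:BH} and Lemma~\ref{lem:BC}(2), this shows that each of $\nu_i$, $\nu'_i$, $\nu_i\otimes\psi$, and $\nu'_i\otimes\psi$ has analytic conductor $\fC$ satisfying
\[
(n+n')\log\fC\ll\cL_K.
\]
So Proposition~\ref{prop:repulsion} applies to any three of them with $\cL=O(\cL_K)$.

Suppose that $\nu'_i=\nu'_i\otimes\psi$. Then $L(s,(\nu_i\otimes\psi)\times\nu'_i)=L(s,\nu_i\times\nu'_i)$, and both vanish at $\beta$. If $c_1$ is small enough, then the last assertion of Proposition~\ref{prop:repulsion} forces $\nu_i=\nu_i\otimes\psi$. The converse holds by symmetry. By Lemma~\ref{lem:AC}, the base changes of $\nu_i$ and $\nu'_i$ to $K_{i+1}$ are both cuspidal, or both split into $[K_{i+1}:K_i]$ conjugates. In either case, every pair of constituents has degree ratio $n/n'$.

By Lemma~\ref{lem:BC}(1), the $L$-function of some pair of constituents vanishes at $\beta$. That $L$-function is unchanged when both members are conjugated by the same element of $\mathrm{Gal}(K_{i+1}/K_i)$. We may therefore arrange that the second member is $\nu'_{i+1}$, and we let $\nu_{i+1}$ be the first. This proves \eqref{eqn:induction} for all $i$. Put $\tau=\nu_r$.

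It remains to exclude $\deg\tau+\deg\tau'\leq4$. In that case, either both degrees are $2$, or $L(s,\tau\times\tau')$ is the standard $L$-function of a cuspidal representation of degree at most $3$. Proposition~\ref{prop:list}(1)--(3) and \eqref{eqn:BH} then give
\[
1-\beta\gg\frac{1}{\log(\fC_\tau\fC_{\tau'})}\gg\frac{1}{\cL_K}.
\]
This is impossible when $c_1$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Put $h_0=n_0\log\fC_{\pi_0}$ and $\kappa=c_2\varepsilon^2/h_0$, with $c_2<1$ to be chosen. If no $\beta_0$ has the stated property, then there are cyclic towers $K/F$ and $K_1/F$, representations $\pi\in\fF_n(K)$ and $\pi_1\in\fF_{n_1}(K_1)$, and real numbers $\beta_1<\beta<1$ such that
\[
L(\beta,\pi\times\pi_{0,K})=L(\beta_1,\pi_1\times\pi_{0,K_1})=0
\]
and
\begin{equation}
\label{eqn:two}
1-\beta\leq\kappa e^{-\varepsilon h},\qquad1-\beta_1\leq\kappa e^{-\varepsilon h_1}.
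\end{equation}
Here $h=n\log\fC_\pi$ and $h_1=n_1\log\fC_{\pi_1}$.

The compositum $M=KK_1$ is a cyclic tower over each of $F$, $K$, and $K_1$. By hypothesis, $\tau'=\pi_{0,M}$ is cuspidal. Lemma~\ref{lem:BC}(1) gives cuspidal constituents $\tau$ of $\pi_M$ and $\tau_1$ of $\pi_{1,M}$ with
\[
L(\beta,\tau\times\tau')=L(\beta_1,\tau_1\times\tau')=0.
\]

We bound the conductors. Let $P=(\log\fC_\pi)(\log\fC_{\pi_1})$. By \eqref{eqn:BH}, both $[K:F]$ and $\log D_K$ are at most $(\log\fC_\pi)/n$, and likewise for $K_1$. Thus $[M:F]\leq P$, and the usual bound for the discriminant of a compositum gives
\[
\log D_M\leq[K_1:F]\log D_K+[K:F]\log D_{K_1}\leq\frac{2P}{nn_1}.
\]
Lemma~\ref{lem:BC}(2) now shows that
\[
\log\fC_\tau\leq4P,\qquad\log\fC_{\tau_1}\leq4P,\qquad\log\fC_{\tau'}\leq4P\log\fC_{\pi_0}.
\]
The three degrees sum to at most $3n_0nn_1$. Hence Proposition~\ref{prop:repulsion} applies over $M$ with $\cL=36h_0hh_1$.

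By \eqref{eqn:two}, we have $(1-\beta_1)h_1\leq\kappa/\varepsilon$, so $(1-\beta_1)\cL\leq36c_2\varepsilon h$. If $c_2\leq1/(144c_3)$, then \eqref{eqn:repulsion} yields
\[
1-\beta\geq\frac{e^{-c_3-\varepsilon h/4}}{36h_0hh_1}.
\]
Since $1-\beta<1-\beta_1$, the bounds \eqref{eqn:two} also give $1-\beta\leq\kappa e^{-\varepsilon(h+h_1)/2}$. Comparing the two estimates,
\[
c_2\varepsilon^2\geq\frac{e^{-c_3}}{36}\cdot\frac{e^{\varepsilon h/4}}{h}\cdot\frac{e^{\varepsilon h_1/2}}{h_1}\geq\frac{e^{-c_3}\varepsilon^2}{288}.
\]
The choice $c_2=e^{-c_3}/300$ is admissible and gives a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $E$ be a number field, let $\pi\in\fF_n(E)$, and let $\pi'\in\fF_{n'}(E)$ be of solvable type. Let $K/E$ be the extension from Lemma~\ref{lem:solvable}. Suppose that $\tau$ is a cuspidal constituent of $\pi_K$ and $\chi$ is one of the characters in $\pi'_K$. Then \eqref{eqn:BH} and Lemma~\ref{lem:BC}(2) give
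\begin{equation}
\label{eqn:twist}
(\deg\tau)\log\fC_{\tau\otimes\chi}\leq C\log(\fC_\pi\fC_{\pi'})
\end{equation}
with an effectively computable $C=C(n,n')\geq1$.

\subsection{Part (1)}

Take $E=F$. By Lemma~\ref{lem:solvable}, $\cL_K\ll_{n,n'}\log(\fC_\pi\fC_{\pi'})$. If the constant in \eqref{eqn:standard} is small enough, then Theorem~\ref{thm:tower} applies to any exceptional zero $\beta$, with $\tau'=\chi$. It gives a cuspidal constituent $\tau$ of $\pi_K$ such that
\[
L(\beta,\tau\otimes\chi)=0,\qquad\frac{n}{n'}=\deg\tau\geq4.
\]
So $\beta$ cannot exist in case (a) or case (b).

By \eqref{eqn:twist} and Proposition~\ref{prop:list}(1), after shrinking the constant once more, $\tau\otimes\chi$ is self-dual. This is the last assertion of Part (1). It also implies, through Lemma~\ref{lem:BC}(2), that $t_\pi+t_{\pi'}=t_{\tau\otimes\chi}=0$. So $\beta$ cannot exist in case (c).

\subsection{Part (2)}

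Apply Theorem~\ref{thm:uniform} over $F$ with $\pi_0=\mathbbm{1}$ and with $\varepsilon/C$ in place of $\varepsilon$. For this $\pi_0$, the factor $h_0=n_0\log\fC_{\pi_0}$ can be replaced by $1$. Indeed, $h_0$ entered the proof only through the degree and conductor of $\tau'$. Here $\tau'$ has degree $1$ and
\[
\log\fC_{\tau'}=\log D_M+[M:\Q]\log3\leq4P,
\]
because $[M:\Q]\leq P$ by \eqref{eqn:BH}. Let $\beta_0$ be the resulting number.

Now let $E/F$ be a cyclic tower, so that $K/F$ is one too. Let $\beta\neq\beta_0$ be a real zero of $L(s,\pi\times\pi')$. By Lemma~\ref{lem:BC}(1), $L(\beta,\tau\otimes\chi)=0$ for some $\tau$ and $\chi$ as above. Theorem~\ref{thm:uniform} and \eqref{eqn:twist} give
\[
1-\beta>c_2(\varepsilon/C)^2(\fC_\pi\fC_{\pi'})^{-\varepsilon},
\]
as required. \qed

\section{Proof of Corollary~\ref{cor:value}}
\label{sec:value}

In this section, implied constants may depend on $F$, $n$, and $n'$. Write $L(s)=L(s,\pi\times\pi')$ and $\cL=\log(\fC_\pi\fC_{\pi'})$, and fix $0<\eta\leq1$.

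Since $L(s)$ is entire, every $\rho\in\mathcal{Z}_L$ is a zero of $L(s)$. For $|t|\leq1$, the analytic conductor of $\pi\otimes|\cdot|^{it}$ is at most $\fC_\pi^2$. Apply Theorem~\ref{thm:main}(2) to these twists, in the ineffective form of Remark~\ref{rem:main}(3). We find $0<c_\eta\leq\eta$ such that
\[
|1-\rho|\geq\delta:=c_\eta e^{-\eta\cL},\qquad\rho\in\mathcal{Z}_L.
\]
For $1<\sigma\leq1+\delta$, it follows that $|\sigma-\rho|\geq|1-\rho|\geq\frac12|1+\delta-\rho|$, and hence $R_L(\sigma)\leq4R_L(1+\delta)$. Also, \eqref{eqn:positive} for $\pi\boxplus\tilde\pi'$ shows that $R_L(\sigma)\leq4/(\sigma-1)+O(\cL)$ when $1<\sigma\leq2$. Integrating \eqref{eqn:explicit}, we obtain
\[
\log|L(1+\eta)|-\log|L(1)|\leq4\log(\eta/\delta)+O(1+\eta\cL)\leq O(\eta\cL)+O_\eta(1).
\]

By Lemma~\ref{lem:CS} and the Cauchy--Schwarz inequality,
\[
\big|\log|L(1+\eta)|\big|^2\leq\log L(1+\eta,\pi\times\tilde\pi)\cdot\log L(1+\eta,\pi'\times\tilde\pi').
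\]
The first factor is at most $-(L'/L)(1+\eta,\pi\times\tilde\pi)/\log2$, which is $O_\eta(\cL)$ by \eqref{eqn:positive}. The second is at most $n'^2\log\zeta_F(1+\eta)$, because $\pi'$ comes from a unitary representation of $W_F$. Therefore
\[
\log|L(1)|\geq-O(\eta\cL)-O_\eta(\sqrt{\cL}).
\]
Taking $\eta$ small in terms of $\varepsilon$ completes the proof. \qed

\end{document}
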